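\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}
    \newtheorem{corollary}[theorem]{Corollary}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
    \newtheorem{example}[theorem]{Example}
    \newtheorem{definition}[theorem]{Definition}
    \newtheorem{question}{Question}

\title[The number of ordinary hyperplanes]{The number of ordinary hyperplanes of a real\\ point set in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
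A hyperplane spanned by a finite point set is ordinary, in the sense of Motzkin, if all but one of its points lie in a flat of codimension two. Hansen proved in 1965 that every finite spanning subset of real projective $d$-space has an ordinary hyperplane, and lower bounds that grow with the number of points are classical for $d\leq 3$. We prove that for every $d\geq 4$ a spanning set of $n$ points has at least $\frac15 n^{1/(d-2)}$ ordinary hyperplanes, with no assumption of general position. Thus the number of ordinary hyperplanes tends to infinity with $n$ in every dimension. The proof recovers each point of the set, up to boundedly many choices, from $d-2$ ordinary hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Sylvester--Gallai theorem says that a finite non-collinear set in the real plane spans an ordinary line, that is, a line through exactly two of its points. De Bruijn and Erd\H{o}s \cite{dBE48} asked whether the number of ordinary lines must tend to infinity with the number $n$ of points. Motzkin \cite{Mo51} showed that it does, with a bound of order $\sqrt n$. Kelly and Moser \cite{KM58} improved this to $3n/7$, and Green and Tao \cite{GT13} obtained $n/2$ for large $n$.

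In higher dimensions one cannot ask for a hyperplane through exactly $d$ points: a set with three points on each of two skew lines spans no three-point plane. Motzkin therefore called a spanned hyperplane \emph{ordinary} if all but one of its points lie in a flat of codimension two. He proved that ordinary hyperplanes exist for $d=3$, and Hansen \cite{Ha65} proved it for all $d$. In this article we study the question of de Bruijn and Erd\H{o}s for these hyperplanes.

\begin{question}\label{ques-infinity}
Fix $d$. Does the least number of ordinary hyperplanes of $n$ points spanning $\RR\PP^d$ tend to infinity with $n$?
\end{question}

For $d=3$ the answer is yes: Bonnice and Kelly \cite{BK71} proved the lower bound $3n/11$, and Hansen \cite{Ha80} raised it to $2n/5$. For $d\geq 4$ strong bounds are available if every $d$ of the points span a hyperplane \cite{BM17,LS20}. That hypothesis makes the projection from a point of the set injective, which allows an induction on $d$. For arbitrary sets projections identify points, and an ordinary hyperplane of the image need not come from an ordinary hyperplane. To our knowledge, no lower bound growing with $n$ was known for arbitrary sets in any dimension $d\geq4$. We answer Question~\ref{ques-infinity} in all of these dimensions.

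\begin{theorem}\label{thm-main}
Let $d\geq 4$, and suppose that $n$ points spanning $\RR\PP^d$ have $m$ ordinary hyperplanes. Then
\[
n\leq (2^d+d)\,m^{d-2}.
\]
In particular, $m\geq \frac15\, n^{1/(d-2)}$.
\end{theorem}

We do not determine the true order of growth. There are sets with $m\leq n$ in every dimension (Example~\ref{ex-skew}), so one may ask for more.

\begin{question}\label{ques-linear}
Is there a constant $c_d>0$ such that $m\geq c_d\,n$ for all spanning sets in $\RR\PP^d$?
\end{question}

This remains open for $d\geq 4$. We prove a linear bound only for sets with boundedly many points in each flat of codimension two (Corollary~\ref{cor-cover}).

Our proof takes place in the arrangement of all hyperplanes spanned by the point set, and it builds on two classical ideas. The first is to study a spanned hyperplane adjacent to a given point, as Kelly and Moser do in the plane. The second is Hansen's induction, which looks inside such a hyperplane for an ordinary flat that is well placed with respect to a chamber. We strengthen this induction so that the ordinary hyperplane also avoids a prescribed point of the chamber (Theorem~\ref{thm-avoid}). Repeated use of the stronger statement gives enough ordinary hyperplanes through a point to isolate it.

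The paper has two main parts. Section~\ref{sec-walls} constructs ordinary hyperplanes. In Subsection~\ref{subsec-prelim} we fix our conventions. In Subsection~\ref{subsec-walls} we find walls that avoid a given chamber, and in Subsection~\ref{subsec-free} we use them to prove Theorem~\ref{thm-avoid}.

Section~\ref{sec-counting} counts these hyperplanes. Subsection~\ref{subsec-recover} contains the proof of Theorem~\ref{thm-main}, Subsection~\ref{subsec-examples} gives examples, and Subsection~\ref{subsec-background} relates the result to zonotopes and oriented matroids. An elementary lemma on connected configurations is proved in the Appendix. The proofs use only linear algebra and basic convexity.

\subsection{Index of notation} The following symbols are used throughout.
\[
\begin{array}{cl}
V & \mbox{A real vector space of dimension $r=d+1$}\\
E & \mbox{A configuration of $n$ vectors spanning $V$}\\
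E_U & \mbox{The set $E\cap U$, for a subspace $U\subset V$}\\
m & \mbox{The number of ordinary hyperplanes of $E$}\\
O_a & \mbox{The span of $E_O\setminus\{a\}$, for an ordinary hyperplane $O$ with apex $a$}\\
Q & \mbox{A chamber of $E$}\\
(H,K) & \mbox{A wall for a point $p\in E$, see Definition~\ref{def-wall}}\\
v_C,\ K_C & \mbox{The parts of a vector $v$ and of a chamber $K$ in a component $C$}
\end{array}
\]

\section{Walls and the construction of ordinary hyperplanes}\label{sec-walls}

\subsection{Preliminaries}\label{subsec-prelim}

\noindent We represent points of projective space by vectors, and use some terms from matroid theory \cite{Ox11}. A \emph{configuration} in a real vector space $V$ of dimension $r\geq1$ is a finite spanning set $E$ of nonzero vectors, no two of which are proportional. We may rescale its elements by nonzero real numbers at any time.

A \emph{flat} of $E$ is a subspace spanned by a subset of $E$. If $U$ is a nonzero flat, then $E_U=E\cap U$ is a configuration in $U$. A \emph{hyperplane of $E$} is a flat of dimension $r-1$. For $r=1$ the only hyperplane is the zero subspace.

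An element $a$ of a finite set $A$ of vectors is a \emph{coloop} of $A$ if $a\notin\spn(A\setminus\{a\})$. The coloops of $A$ are linearly independent.

\begin{definition}
A hyperplane $O$ of $E$ is \emph{ordinary} if $E_O$ has a coloop $a$. We call $a$ an \emph{apex} of $O$ and write $O_a=\spn(E_O\setminus\{a\})$. This is a flat of dimension $r-2$.
\end{definition}

The configuration $E$ is \emph{connected} if there is no decomposition $V=U\oplus U'$ into nonzero subspaces with $E\subset U\cup U'$. In general there is a unique decomposition $V=\bigoplus_C C$ into nonzero flats such that $E\subset\bigcup_C C$ and every $E_C$ is connected. These flats are the \emph{components} of $E$. The one-dimensional components are the spans of the coloops. We write $v=\sum_C v_C$ for the corresponding decomposition of a vector. The hyperplanes of $E$ are exactly the subspaces
\begin{equation}\label{eq-hyperplanes}
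F\oplus\bigoplus_{C'\neq C}C',
\end{equation}
where $C$ is a component and $F$ is a hyperplane of $E_C$.

A \emph{chamber} of $E$ is the closure of a connected component of the complement of the union of all hyperplanes of $E$. It is a full-dimensional polyhedral cone. It lies weakly on one side of every hyperplane of $E$, and its interior meets none of them. By \eqref{eq-hyperplanes}, every chamber $K$ is a direct sum $\bigoplus_C K_C$, where $K_C$ is a chamber of $E_C$. The dimension of a cone is the dimension of its linear span.

We need one fact about connected configurations, whose proof is in the Appendix.

\begin{lemma}\label{lem-twovectors}
Let $E$ be a connected configuration in $V$, and let $y,w\in V$ be nonzero. Then some hyperplane of $E$ contains neither $y$ nor $w$.
\end{lemma}

\subsection{The walls of a point}\label{subsec-walls}

\noindent We first show that in a connected configuration no chamber touches all hyperplanes.

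\begin{proposition}\label{prop-missing}
Let $Q$ be a chamber of a connected configuration $E$. Then $E$ has a hyperplane $H$ with $H\cap Q=\{0\}$.
\end{proposition}

\begin{proof}
Choose a hyperplane $H$ for which $H\cap Q$ is minimal under inclusion, and suppose that $H\cap Q$ contains a vector $y\neq0$. Let $C$ be a component of $E_H$ with $y_C\neq 0$, and let $D$ be the sum of the other components, so that $H=C\oplus D$.

Take a linear form $h$ with kernel $H$, and rescale so that $h(z)=1$ for all $z\in E\setminus H$. Fix $z_0\in E\setminus H$. If $z-z_0\in D$ for all $z\in E\setminus H$, then $E$ is contained in the union of the complementary subspaces $C$ and $D\oplus\RR z_0$, which contradicts connectedness. Hence there is a $z\in E\setminus H$ such that $w=z-z_0\in H$ has $w_C\neq 0$. Applying Lemma~\ref{lem-twovectors} to $y_C$ and $w_C$ in $E_C$, and adding $D$, we obtain a hyperplane $F$ of $E_H$ that contains neither $y$ nor $w$.

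Since $w\notin F$, the subspaces $H$, $F\oplus\RR z$ and $F\oplus\RR z_0$ are three distinct hyperplanes of $E$. Their images in the plane $V/F$ are three lines, which divide the plane into six closed sectors. The image of $Q$ has nonempty interior and lies weakly on one side of each line, so it is contained in one sector. One of the three lines meets this sector only in the origin. The corresponding hyperplane $H'$ satisfies
\[
H'\cap Q\ \subset\ F\cap Q\ \subset\ (H\cap Q)\setminus\{y\},
\]
contrary to the choice of $H$.
\end{proof}

The next definition isolates the property of an adjacent hyperplane that we will use.

\begin{definition}\label{def-wall}
Let $r\geq2$ and $p\in E$. A \emph{wall for $p$} is a pair $(H,K)$, where $H$ is a hyperplane of $E$ not containing $p$ and $K$ is a chamber of $E_H$, such that every element of $E\setminus H$ is a multiple of a vector $p-\kappa$ with $\kappa\in K$.
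\end{definition}

If $p$ is replaced by $\lambda p$ with $\lambda\neq 0$, then the wall $(H,K)$ is replaced by $(H,\lambda K)$.

\begin{proposition}\label{prop-wall}
Let $r\geq 2$, let $Q$ be a chamber of $E$, let $H_0$ be a hyperplane of $E$, and let $p\in E\setminus H_0$. After possibly replacing $p$ by $-p$, there is a wall $(H,K)$ for $p$ with
\[
H\cap Q\subset H_0\cap Q\qquad\text{and}\qquad Q\subset \RR p+K.
\]
In particular, every element of $E$ has a wall.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the finite set of linear forms $h$ on $V$ such that $\ker h$ is a hyperplane of $E$ and
\[
h(p)=1,\qquad h\leq 0 \text{ on } Q,\qquad \ker h\cap Q\subset H_0\cap Q.
\]
For one of the two signs of $p$, the set $\mathcal H$ contains a form with kernel $H_0$. We use that sign. Fix a point $q$ in the interior of $Q$, choose $h\in\mathcal H$ with $h(q)$ minimal, and put $H=\ker h$. Let $\pi\colon V\to H$ be the projection along $\RR p$.

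Let $F$ be any hyperplane of $E_H$. Then $F\oplus\RR p$ is a hyperplane of $E$. It is therefore the kernel of a linear form $f_F$ with $f_F(q)>0$ and $f_F\geq0$ on $Q$. As $f_F(p)=0$, we have $f_F\circ\pi=f_F$. It follows that
\[
K=\{x\in H\mid f_F(x)\geq0\text{ for all hyperplanes $F$ of $E_H$}\}
\]
is a chamber of $E_H$, with $\pi(q)$ in its interior, and that $\pi(Q)\subset K$. Thus $Q\subset\RR p+K$.

Suppose that $(H,K)$ is not a wall for $p$. After rescaling, some $z\in E\setminus H$ has the form $z=p-\kappa$ with $\kappa\in H\setminus K$. Choose $F$ with $f_F(\kappa)<0$, and let $f$ be the positive multiple of $f_F$ with $f(\kappa)=-1$. Then $f(z)=1=h(z)$. The form $h'=h-f$ vanishes on $F$ and on $z$, and $h'(p)=1$. So its kernel is the hyperplane $F\oplus\RR z$. On $Q$ we have $h'\leq h\leq0$, and hence $\ker h'\cap Q\subset H\cap Q$. This shows that $h'\in\mathcal H$. But $h'(q)<h(q)$, a contradiction.

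For the last statement, extend $p$ to a basis contained in $E$, let $H_0$ be the span of the other basis vectors, and let $Q$ be any chamber.
\end{proof}

\subsection{Ordinary hyperplanes avoiding a given vector}\label{subsec-free}

\noindent An ordinary hyperplane inside a component of a wall can be extended to an ordinary hyperplane of $E$, provided that it meets the chamber only away from its apex. This condition and the lifting step are modelled on Hansen's argument \cite{Ha65}.

\begin{definition}
Let $Q$ be a chamber of $E$. An ordinary hyperplane $O$ is \emph{$Q$-free} if it has an apex $a$ with $O\cap Q\subset O_a$.
\end{definition}

Let $(H,K)$ be a wall for $p$, and let $C$ be a component of $E_H$. Put
\[
N_C=\RR p\oplus\bigoplus_{C'\neq C}C',
\]
where $C'$ runs over the other components of $E_H$. Then $N_C$ is a flat of $E$ and $V=N_C\oplus C$. The \emph{lift} of a hyperplane $F$ of $E_C$ is the hyperplane $N_C\oplus F$ of $E$. It contains $p$. For $\lambda\in\RR$ and $\kappa\in H$ we have
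\begin{equation}\label{eq-lift}
\lambda p+\kappa\in N_C\oplus F\quad\Longleftrightarrow\quad \kappa_C\in F.
\end{equation}

\begin{lemma}\label{lem-lift}
Let $F$ be an ordinary hyperplane of $E_C$ with an apex $a$ such that $F\cap K_C\subset F_a$. Then its lift $O$ is ordinary with apex $a$, and
\[
O\cap(\RR p+K)\subset O_a.
\]
\end{lemma}

\begin{proof}
Put $U=N_C\oplus F_a$. This is a subspace of $O$ of dimension $r-2$, and $a\notin U$. Suppose that $v=\lambda p+\kappa$ lies in $O$, where $\kappa\in K$. By \eqref{eq-lift} we have $\kappa_C\in F\cap K_C\subset F_a$, so $v\in U$. Thus $O\cap(\RR p+K)\subset U$.

Now let $z\in E_O\setminus\{a\}$. If $z\notin H$, then $z$ is a multiple of $-p+\kappa$ with $\kappa\in K$, and so $z\in U$ by the previous paragraph. If $z$ lies in a component $C'\neq C$, then $z\in N_C\subset U$. If $z\in C$, then $z\in E_F\setminus\{a\}\subset U$. Hence $a$ is a coloop of $E_O$ and $O_a=U$.
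\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm-avoid}
Let $E$ be a connected configuration in a space of dimension $r\geq2$. Let $Q$ be a chamber of $E$, and let $y\in Q$ be nonzero. Then $E$ has a $Q$-free ordinary hyperplane that does not contain $y$.
\end{theorem}

\begin{proof}
We use induction on $r$. By Proposition~\ref{prop-missing} there is a hyperplane $H_0$ with $H_0\cap Q=\{0\}$. Since $E$ is connected and $r\geq2$, it has no coloop, so at least two of its elements lie outside $H_0$. Choose $p\in E\setminus H_0$ not proportional to $y$. After possibly changing the sign of $p$, Proposition~\ref{prop-wall} gives a wall $(H,K)$ for $p$ with
\[
H\cap Q=\{0\}\qquad\text{and}\qquad Q\subset\RR p+K.
\]
If $E_H$ has a coloop, then $H$ itself is ordinary and $Q$-free, and it does not contain $y$. This always happens when $r=2$.

Otherwise every component of $E_H$ has dimension at least $2$. Write $y=\lambda p+\kappa$ with $\kappa\in K$. By the choice of $p$ we have $\kappa\neq0$, so $\kappa_C\neq 0$ for some component $C$. By induction, $E_C$ has a $K_C$-free ordinary hyperplane $F$ with $\kappa_C\notin F$. The lift of $F$ does not contain $y$, by \eqref{eq-lift}. It is ordinary and $Q$-free by Lemma~\ref{lem-lift}, because $Q\subset\RR p+K$.
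\end{proof}

\begin{corollary}\label{cor-cut}
Let $E$ and $Q$ be as in Theorem~\ref{thm-avoid}, and let $1\leq j\leq r-1$. There are $Q$-free ordinary hyperplanes $O^1,\dots,O^j$, not necessarily distinct, such that
\[
\dim\,(Q\cap O^1\cap\dots\cap O^j)\leq r-1-j.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-avoid} there is a $Q$-free ordinary hyperplane $O^1$. It meets $Q$ inside a flat of dimension $r-2$, which settles the case $j=1$. Suppose that $O^1,\dots,O^{j-1}$ have been chosen. If their common intersection with $Q$ is $\{0\}$, take $O^j=O^1$. Otherwise apply Theorem~\ref{thm-avoid} to a nonzero vector of this intersection. The resulting hyperplane $O^j$ lowers the dimension by at least one.
\end{proof}

One cannot always find an ordinary hyperplane that misses the chamber altogether.

\begin{example}\label{ex-K4}
Let $E\subset\RR^3$ consist of $e_1,e_2,e_3$ and the three differences $e_i-e_j$ with $i<j$. Its seven hyperplanes have the equations $\sum_{i\in S}x_i=0$ for $\emptyset\neq S\subset\{1,2,3\}$, and the nonnegative orthant $Q$ is a chamber. The only hyperplane as in Proposition~\ref{prop-missing} is $x_1+x_2+x_3=0$, which is not ordinary. The ordinary hyperplanes are $x_i+x_j=0$. Each is $Q$-free with apex $e_i-e_j$, and meets $Q$ in the ray of the third coordinate vector. So $r-1=2$ of them are needed to cut $Q$ down to the origin.
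\end{example}

\section{Counting ordinary hyperplanes}\label{sec-counting}

\subsection{Recovering a point from ordinary hyperplanes}\label{subsec-recover}

\noindent From now on $E$ is a configuration of $n$ vectors in a space of dimension $r=d+1\geq3$, and $m$ is its number of ordinary hyperplanes. Using Proposition~\ref{prop-wall}, we fix one wall for each $p\in E$.

When $p$ and its wall $(H,K)$ are given, we denote the components of $E_H$ of dimension at least $2$ by $C_1,\dots,C_s$, and their dimensions by $k_1,\dots,k_s$. We let $t$ be the number of coloops of $E_H$, so that
\begin{equation}\label{eq-dimensions}
k_1+\dots+k_s+t=d.
\end{equation}
The hyperplane $H$ is ordinary exactly when $t\geq1$. We count the points with $t=0$ and those with $t\geq 1$ separately.

\begin{proposition}\label{prop-nonordinary}
Let $d\geq3$. At most $d\,m^{d-2}$ points of $E$ have $t=0$.
\end{proposition}

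\begin{proof}
Let $p$ be such a point. We claim that there is an intersection $L$ of at least one and at most $d-2$ ordinary hyperplanes such that
\begin{equation}\label{eq-isolated}
E_L\setminus H=\{p\}.
\end{equation}

Suppose first that $s=1$, so that $E_H$ is connected. By Proposition~\ref{prop-missing} it has a hyperplane $F$ with $F\cap K=\{0\}$. Put $L=F\oplus\RR p$. If $p-\kappa\in L$ with $\kappa\in K$, then $\kappa\in F\cap K=\{0\}$. This proves \eqref{eq-isolated}. In particular $L$ is itself an ordinary hyperplane, with apex $p$.

Now suppose that $s\geq2$. For each $i$, Corollary~\ref{cor-cut} gives $k_i-1$ ordinary hyperplanes of $E_{C_i}$ that are $K_{C_i}$-free and whose common intersection with $K_{C_i}$ is $\{0\}$. Their lifts contain $p$ and are ordinary by Lemma~\ref{lem-lift}. By \eqref{eq-dimensions} there are at most $d-s\leq d-2$ lifts in total. Let $L$ be their intersection. If $p-\kappa\in L$ with $\kappa\in K$, then \eqref{eq-lift} shows that $\kappa_{C_i}=0$ for every $i$. Hence $\kappa=0$, and the claim follows.

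Allowing repetitions, $L$ is the intersection of a sequence of exactly $d-2$ ordinary hyperplanes. So there are at most $m^{d-2}$ possibilities for $L$. By \eqref{eq-isolated} the point $p$ is a coloop of $E_L$, and $E_L$ has at most $\dim L\leq d$ coloops.
\end{proof}

If $H$ is ordinary, we can record $H$ as well. Then it is enough to cut each part $K_C$ of the chamber down to a ray.

\begin{lemma}\label{lem-corner}
Let $H$ be a hyperplane of $E$, let $h$ be a linear form with kernel $H$, and let $X$ be a finite subset of $\{h=1\}$. Call $p\in X$ a \emph{corner} of $X$ if for every component $C$ of $E_H$ the vectors $(p-z)_C$, for $z\in X$, lie on a common closed ray from the origin. Then $X$ has at most $2^d$ corners.
\end{lemma}

\begin{proof}
Fix $z_0\in X$ and put $X_C=\{(z-z_0)_C\mid z\in X\}$. If $p$ is a corner, then the convex hull of $X_C$ is a point or a segment, and $(p-z_0)_C$ is an endpoint of it. This leaves at most two possibilities for $(p-z_0)_C$. There are at most $d$ components, and the vectors $(p-z_0)_C$ determine $p$.
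\end{proof}

\begin{proposition}\label{prop-ordinary}
The following bounds hold.
\begin{enumerate}[label=(\roman*)]
\item\label{item-independent} For $d\geq2$, at most $2^d\,m$ points of $E$ have $s=0$.
\item\label{item-general} For $d\geq4$, at most $2^d\,m^{d-2}$ points of $E$ have $t\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every ordinary hyperplane $H$ fix a linear form $h$ with kernel $H$. For a subspace $L$ put
\[
X(H,L)=\{z/h(z)\mid z\in E_L\setminus H\}.
\]
Let $p$ be a point with $t\geq1$, so that the hyperplane $H$ of its wall is ordinary. We rescale $p$ so that $h(p)=1$, and rescale $K$ accordingly.

For $1\leq i\leq s$ put $j_i=\max(k_i-2,1)$. By Corollary~\ref{cor-cut} there are $j_i$ ordinary hyperplanes of $E_{C_i}$ that are $K_{C_i}$-free and whose common intersection $R_i$ with $K_{C_i}$ has dimension at most $1$. A chamber contains no line, since the hyperplanes of a configuration have zero intersection. So $R_i$ is a ray or $\{0\}$. Let $L$ be the intersection of the lifts of all these hyperplanes, with $L=V$ if $s=0$. The lifts are ordinary by Lemma~\ref{lem-lift}, and $p\in X(H,L)$.

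Let $z\in X(H,L)$. Since $(H,K)$ is a wall and $h(z)=h(p)=1$, we have $p-z\in K$. Moreover $p-z\in L$, so \eqref{eq-lift} gives $(p-z)_{C_i}\in R_i$ for every $i$. For a one-dimensional component $C$, the vector $(p-z)_C$ lies on the ray $K_C$. Thus $p$ is a corner of $X(H,L)$. By Lemma~\ref{lem-corner}, each pair $(H,L)$ arises from at most $2^d$ points.

If $s=0$, then $t=d$ and $L=V$. There are at most $m$ such pairs, which proves \ref{item-independent}.

In general the pair $(H,L)$ is determined by a list of $1+j_1+\dots+j_s$ ordinary hyperplanes, namely $H$ followed by the lifts. We check that this list has length at most $d-2$ when $d\geq4$. For $s=0$ the length is $1$. For $s=t=1$ we have $k_1=d-1\geq3$, and the length is $1+(d-3)=d-2$. In all other cases $s+t\geq3$, and by \eqref{eq-dimensions} the length is at most
\[
1+\sum_{i=1}^s(k_i-1)=1+d-t-s\leq d-2.
\]
Pad the list with copies of $H$ until it has length $d-2$. The lifts contain $p$ and therefore differ from $H$, so the padded list still determines $(H,L)$. Hence there are at most $m^{d-2}$ pairs, which proves \ref{item-general}.
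\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Adding the bounds of Proposition~\ref{prop-nonordinary} and Proposition~\ref{prop-ordinary}\,\ref{item-general} gives $n\leq(2^d+d)\,m^{d-2}$. The second statement follows because $2^d+d\leq5^{d-2}$ for $d\geq4$.
\end{proof}

The same construction gives a partial answer to Question~\ref{ques-linear}.

\begin{corollary}\label{cor-cover}
Let $d\geq2$, and suppose that $n$ points spanning $\RR\PP^d$ have $m$ ordinary hyperplanes. Then all but at most $2^d\,m$ of the points lie on an ordinary hyperplane. If every flat of codimension two contains at most $k$ of the points, then
\[
m\geq\frac{n}{k+1+2^d}.
\]
\end{corollary}

\begin{proof}
A point with $s\geq1$ lies on an ordinary hyperplane, by Theorem~\ref{thm-avoid} applied to $E_{C_1}$ and Lemma~\ref{lem-lift}. The other points are counted in Proposition~\ref{prop-ordinary}\,\ref{item-independent}. Under the additional hypothesis an ordinary hyperplane contains at most $k+1$ points, so $n\leq(k+1)\,m+2^d\,m$.
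\end{proof}

\subsection{Examples}\label{subsec-examples}

\noindent We first follow the construction for a wall that is neither connected nor ordinary. Such walls occur only for $d\geq4$.

\begin{example}\label{ex-K6}
Let $E=\{e_i-e_j\mid 1\leq i<j\leq6\}$, so that $d=4$. The hyperplanes of $E$ correspond to the partitions of $\{1,\dots,6\}$ into two blocks. A hyperplane is ordinary exactly when one block has two elements. Let $p=e_3-e_4$, and let $H$ be the hyperplane of the partition $123|456$. For $i\leq3<j$ we have
\[
e_i-e_j=p-\big((e_3-e_i)+(e_j-e_4)\big).
\]
Hence $(H,K)$ is a wall for $p$, where
\[
K=\cone(e_3-e_1,\,e_3-e_2)\oplus\cone(e_5-e_4,\,e_6-e_4).
\]
Here $s=2$ and $t=0$. In the two components, the free ordinary hyperplanes are spanned by $e_1-e_2$ and by $e_5-e_6$. Their lifts are the hyperplanes $12|3456$ and $1234|56$. The intersection $L$ of the lifts has $E_L=\{e_1-e_2,\,p,\,e_5-e_6\}$, and $p$ is one of its three coloops.
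\end{example}

The next example extends Motzkin's pair of skew lines. It shows that no lower bound can be better than linear.

\begin{example}\label{ex-skew}
Let $d\geq 3$ be odd. Take $(d+1)/2$ lines that span $\RR\PP^d$, and place at least three points on each of them, $n$ in total. By \eqref{eq-hyperplanes}, a spanned hyperplane consists of one point of one line together with all the other lines. So $m=n$.

For even $d\geq4$, place such a set of $n-1$ points in a hyperplane of $\RR\PP^d$ and add one point outside it. The $n-1$ hyperplanes through the new point are ordinary and the remaining one is not, so $m=n-1$.
\end{example}

\subsection{Background and connections}\label{subsec-background}

\noindent We close with two other settings in which ordinary hyperplanes appear. For the wider history of the subject we refer to the survey \cite{BM90}.

\subsubsection{Zonotopes}
The pairs of opposite facets of the zonotope $\sum_{z\in E}[0,z]$ correspond to the hyperplanes of $E$. The facets belonging to $H$ are translates of $\sum_{z\in E_H}[0,z]$, and they are prisms whenever $H$ is ordinary. Theorem~\ref{thm-main} therefore has the following consequence.

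\begin{corollary}
A zonotope of dimension $r\geq5$ with $n$ edge directions has at least $\frac25\,n^{1/(r-3)}$ facets that are prisms. In particular, for fixed $r\geq 5$ only finitely many combinatorial types of $r$-dimensional zonotopes have a given number of prism facets.
\end{corollary}

\subsubsection{Oriented matroids}
Ordinary hyperplanes depend only on the matroid of $E$. It is conjectured that Hansen's theorem holds for all orientable matroids, see \cite[Section~6.5]{BLSWZ} and \cite{GK22}. Our argument does not settle this conjecture. The extremal choice in Proposition~\ref{prop-wall} compares the real numbers $h(q)$, and so it uses a realization.

\section*{Appendix}

\noindent It remains to prove Lemma~\ref{lem-twovectors}. We use a standard pivoting argument along a shortest path.

\begin{proof}[Proof of Lemma~\ref{lem-twovectors}]
For a basis $B\subset E$ and a vector $v\in V$, let $\supp_B(v)$ be the set of elements of $B$ that have a nonzero coefficient in the expansion of $v$. Let $G_B$ be the graph on $B$ in which two elements are adjacent if both lie in $\supp_B(z)$ for some $z\in E$. This graph is connected. Indeed, a partition of $B$ into two nonempty parts with no edge between them would give two complementary subspaces whose union contains $E$.

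Choose $B$ so that the distance $\ell$ in $G_B$ between the nonempty sets $\supp_B(y)$ and $\supp_B(w)$ is as small as possible. If $\ell=0$, then some $b$ lies in both supports, and the hyperplane $\spn(B\setminus\{b\})$ contains neither $y$ nor $w$.

Suppose that $\ell\geq1$. Let $b_0,\dots,b_\ell$ be a shortest path with $b_0\in\supp_B(y)$ and $b_\ell\in\supp_B(w)$. Choose $z_j\in E$ with $b_{j-1},b_j\in\supp_B(z_j)$ for $1\leq j\leq\ell$. Since the path is shortest, we have
\[
b_1\notin\supp_B(y),\qquad b_0\notin\supp_B(w),\qquad b_0\notin\supp_B(z_j)\ \text{ for } j\geq2.
\]
The set $B'=(B\setminus\{b_0\})\cup\{z_1\}$ is a basis. The vectors $w,z_2,\dots,z_\ell$ have the same expansions in $B'$ as in $B$. So $b_1,\dots,b_\ell$ is a path in $G_{B'}$ that ends in $\supp_{B'}(w)$.

Let $\lambda\neq0$ be the number for which $b_0\notin\supp_B(y-\lambda z_1)$. The expansion of $y$ in $B'$ is $\lambda z_1$ plus the expansion of $y-\lambda z_1$ in $B$. The element $b_1$ occurs in the latter, because it lies in $\supp_B(z_1)$ and not in $\supp_B(y)$. Thus $b_1\in\supp_{B'}(y)$, and the distance between the two supports in $G_{B'}$ is at most $\ell-1$. This contradicts the choice of $B$.
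\end{proof}

\begin{thebibliography}{BLSWZ99}

\bibitem[BK71]{BK71}
W.~Bonnice and L.~M. Kelly.
On the number of ordinary planes.
\emph{J. Combin. Theory Ser. A}, 11:45--53, 1971.

\bibitem[BLSWZ99]{BLSWZ}
A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
\emph{Oriented Matroids}.
Cambridge University Press, second edition, 1999.

\bibitem[BM90]{BM90}
P.~Borwein and W.~O.~J. Moser.
A survey of Sylvester's problem and its generalizations.
\emph{Aequationes Math.}, 40:111--135, 1990.

\bibitem[BM17]{BM17}
S.~Ball and J.~Monserrat.
A generalisation of Sylvester's problem to higher dimensions.
\emph{J. Geom.}, 108:529--543, 2017.

\bibitem[dBE48]{dBE48}
N.~G. de~Bruijn and P.~Erd\H{o}s.
On a combinatorial problem.
\emph{Indag. Math.}, 10:421--423, 1948.

\bibitem[GK22]{GK22}
J.~Geelen and M.~E. Kroeker.
A Sylvester--Gallai-type theorem for complex-representable matroids.
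arXiv:2212.03307, 2022.

\bibitem[GT13]{GT13}
B.~Green and T.~Tao.
On sets defining few ordinary lines.
\emph{Discrete Comput. Geom.}, 50:409--468, 2013.

\bibitem[Han65]{Ha65}
S.~Hansen.
A generalization of a theorem of Sylvester on the lines determined by a finite point set.
\emph{Math. Scand.}, 16:175--180, 1965.

\bibitem[Han80]{Ha80}
S.~Hansen.
On configurations in 3-space without elementary planes and on the number of ordinary planes.
\emph{Math. Scand.}, 47:181--194, 1980.

\bibitem[KM58]{KM58}
L.~M. Kelly and W.~O.~J. Moser.
On the number of ordinary lines determined by $n$ points.
\emph{Canad. J. Math.}, 10:210--219, 1958.

\bibitem[LS20]{LS20}
A.~Lin and K.~Swanepoel.
On sets defining few ordinary hyperplanes.
\emph{Discrete Anal.}, 2020:4, 34 pp.

\bibitem[Mot51]{Mo51}
Th.~Motzkin.
The lines and planes connecting the points of a finite set.
\emph{Trans. Amer. Math. Soc.}, 70:451--464, 1951.

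\bibitem[Oxl11]{Ox11}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\end{thebibliography}

\end{document}
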